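\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RCA}{\mathsf{RCA_0}}
\newcommand{\IS}{\mathsf{I}\Sigma^0_2}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\arity}{\mathrm{arity}}
\newcommand{\mb}{\mathbf}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\arcd}[2]{#1\xrightarrow{\downarrow}#2}
\newcommand{\arce}[2]{#1\xrightarrow{\Downarrow}#2}
\newcommand{\kw}[1]{\ \textbf{#1}\ }

\title{A short proof of the strength of SCT soundness}
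\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Frittaion, Pelupessy, Steila and Yokoyama showed that the termination of all
programs which pass the idempotent test of the size-change method is equivalent,
over $\RCA$, to $\WO(\omega_3)$. We give a short self-contained proof of both
directions. It uses neither Ramsey's theorem nor the fast growing hierarchy, and
the ordinal bound it gives for a program depends only on the largest arity of its
functions.
\end{abstract}

\section{Introduction}

The size-change termination (SCT) method of Lee, Jones and Ben-Amram \cite{LJB}
attaches to each call in a program a finite graph, which records inequalities
between the arguments of the caller and those of the callee. These graphs form a
\emph{description} of the program, called \emph{safe} if the inequalities are true.
A description is \emph{ISCT} if every idempotent composition of its graphs makes
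some parameter strictly smaller. Precise definitions are in
Section~\ref{sec:framework}. The correctness of this test is the following statement.

\begin{definition}[ISCT soundness]
Every program with a safe ISCT description is terminating.
\end{definition}

Frittaion, Pelupessy, Steila and Yokoyama determined its strength. Write
$\omega_2=\omega^\omega$ and $\omega_3=\omega^{\omega^\omega}$.

\begin{theorem}[\cite{FPSY}]\label{main}
Over $\RCA$, ISCT soundness is equivalent to $\WO(\omega_3)$.
\end{theorem}

The proof in \cite{FPSY} is the only one we know of. Its lower bound extends the
work of Kreuzer and Yokoyama \cite{KY} on $\omega^\omega$ (see also
\cite{Pelupessy}): it compares descending sequences with computations in the
relativized fast growing hierarchy, and then simulates that hierarchy by
generalized P\'eter-Ackermann functions. Its upper bound follows Ben-Amram
\cite{BA02}: long sequences of graphs are folded by means of the finite Ramsey
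theorem, while the parameter values are adjusted so that they descend
lexicographically.

We prove Theorem~\ref{main} without any of these constructions.
\begin{itemize}
\item \emph{Lower bound.} From a descending sequence we write down a single
recursion, of the form $D(\mb x,i)=D(\mb x',D(\mb x',i))$. A value of $D(\mb x,i)$
is a later index at which the Cantor normal form has changed at level $\mb x$ or
higher. For large $\mb x$ there is no such index, so $D$ diverges.
\item \emph{Upper bound.} In a chain of nested calls of an ISCT program, a function
is never called again with coordinatewise greater or equal arguments. Sequences with
this property have ranks below $\omega^\omega$. Give each function symbol in a term
the rank of the chain that created it. The multiset of these ranks decreases at
every step of the computation.
\end{itemize}

The tools are classical. Lemma~\ref{delta} is the basic fact behind the stepping-up
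lemma of Erd\H{o}s, Hajnal and Rado \cite{EHR}; Loebl and Ne\v{s}et\v{r}il \cite{LN}
use first differences of ordinals in a similar way. The double call in $D$ is
modelled on Gentzen's passage from transfinite induction up to $\alpha$ to
transfinite induction up to $2^\alpha$ \cite{Gentzen}. The link between SCT and well
quasi-orders is known from Vytiniotis, Coquand and Wahlstedt \cite{VCW}, and
Lemma~\ref{bad} is close to the local ranking functions of Codish, Lagoon and
Stuckey \cite{CLS}. Lemma~\ref{rank} is a form of Simpson's ordinal analysis of
Dickson's lemma \cite{Simpson88}. It lets us avoid the global ranking functions of
\cite{Lee,BA10}, which take more work to construct. Measuring a nested recursion by a
multiset of ordinals goes back to Tait \cite{Tait} and to Dershowitz and Manna
\cite{DM}, and is also done in \cite{FPSY}. Our contribution is the way these tools
are combined. None of the results just cited is assumed below.

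\subsection{Reverse mathematics}

We work in $\RCA$, for which see \cite{SOSOA}. We use $\Delta^0_1$-comprehension,
$\Pi^0_1$-induction and definition by primitive recursion, all of which are
available there. Ordinals are given by their Cantor normal forms, and $\WO(\alpha)$
says that no infinite sequence of ordinals below $\alpha$ is strictly descending.

The natural sum $\omega^{\gamma_1}\oplus\dots\oplus\omega^{\gamma_l}$ is the normal
form obtained by sorting the summands. Normal forms are compared lexicographically,
so we have:
\begin{itemize}
\item[(N)] A natural sum strictly decreases if a summand $\omega^\gamma$ is replaced
by finitely many (possibly zero) summands with exponents less than $\gamma$.
\end{itemize}

\section{SCT framework}\label{sec:framework}

The setting is that of \cite{FPSY}.

\subsection{Syntax}

A \textbf{function symbol} is either a \textbf{function identifier} or a
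\textbf{primitive operator}. Arithmetic expressions $a$ and expressions $e$ are
generated by
\[
a::=x\mid x+1\mid x-1\mid g(a,\dots,a),\qquad
e::=a\mid\kw{if}b\kw{then}e\kw{else}e,
\]
where $x$ is a parameter, $g$ is a function symbol, and $b$ is a boolean combination
of tests $x=0$, $x=1$, $x<y$, $x\le y$. A \textbf{program} $P$ is a finite list of
equations $f(x_1,\dots,x_n)=e^f$, one for each of its identifiers $f$. The first
identifier is the \textbf{entry function}. A \textbf{call} $\tau:f\to g$ is an
occurrence in $e^f$ of an expression $g(a_1,\dots,a_m)$, where $g$ is an identifier.

\subsection{Semantics}

A program comes with an interpretation of its primitive operators by arbitrary total
functions on $\N$. \textbf{Terms} are built from natural numbers and function
symbols. Given a tuple $\mb u$ of values for the parameters of $f$, the tests in
$e^f$ \textbf{select} one arithmetic expression. Substituting $\mb u$ in it and
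evaluating each $x+1$ and $x-1$ (with $0-1=0$) gives a term $e^f(\mb u)$.

A \textbf{redex} is a term $f(\mb u)$ whose arguments are numbers. A
\textbf{reduction step} $t\to t'$ contracts the leftmost redex $f(\mb u)$ of $t$: it
replaces it by $e^f(\mb u)$ if $f$ is an identifier, and by its value if $f$ is an
operator. Every term other than a number admits exactly one step. We write
$t\downarrow v$ if $t$ reduces to the number $v$ in zero or more steps, and
$\mb s\downarrow\mb v$ if this holds in each coordinate. $P$ is
\textbf{terminating} if $f(\mb u)$ reduces to a number for every $\mb u$, where $f$
is the entry function. Since the leftmost redex is always chosen, we have:
\begin{itemize}
\item[(R1)] A step of $t$ that contracts a redex inside a subterm $s$ acts on $s$ as
the reduction step of $s$.
\item[(R2)] A reduction of $g(s_1,\dots,s_m)$ to a number first reduces
$s_1,\dots,s_m$, in turn, to numbers $v_1,\dots,v_m$, and then continues as the
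reduction of $g(\mb v)$.
\end{itemize}

\begin{definition}[state transition]
A \textbf{state} is a pair $(f,\mb u)$, where $f$ is an identifier and
$\mb u\in\N^{\arity(f)}$. For a call $\tau:f\to g$, we write
$(f,\mb u)\xrightarrow{\tau}(g,\mb v)$ if $\tau$ lies in the expression selected by
$\mb u$ and the corresponding subterm $g(\mb s)$ of $e^f(\mb u)$ satisfies
$\mb s\downarrow\mb v$.
\end{definition}

\begin{remark}
The requirement that $\tau$ be selected is implicit in \cite{FPSY}. It is what
allows a call with argument $x-1$, guarded by $x\ne0$, to count as a strict decrease.
\end{remark}

\subsection{Size-change graphs}

A \textbf{size-change graph} $G:f\to g$ has at most one arc from each parameter $x$
of $f$ to each parameter $y$ of $g$. The arc is either strict, $\arcd{x}{y}$, or
non-strict, $\arce{x}{y}$. We write $(f,\mb u)\xrightarrow{G}(g,\mb v)$ if $u_x>v_y$
for every strict arc and $u_x\ge v_y$ for every non-strict arc of $G$ from $x$ to $y$.

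The \textbf{composition} $G;H$ of $G:f\to g$ and $H:g\to g'$ has an arc from $x$ to
$z$ if there is a path $x\to y\to z$ through $G$ and $H$. This arc is strict if some
such path contains a strict arc. Composition is associative, and
$S\xrightarrow{G}S'\xrightarrow{H}S''$ implies $S\xrightarrow{G;H}S''$ for all
states $S,S',S''$.

A \textbf{description} $\G$ of $P$ assigns a graph $G_\tau:f\to g$ to each call
$\tau:f\to g$. It is \textbf{safe} if $S\xrightarrow{\tau}S'$ always implies
$S\xrightarrow{G_\tau}S'$. Its closure under composition is the finite set $\cl(\G)$.

\begin{definition}
$\G$ is \textbf{ISCT} if each $G:f\to f$ in $\cl(\G)$ with $G;G=G$ has an arc of the
form $\arcd{x}{x}$.
\end{definition}

\section{Lower bound}

In this section we turn a descending sequence below $\omega_3$ into a divergent
program with a safe ISCT description.

\subsection{The program}

For $r>0$, let $P_r$ be the following program, whose only primitive operator is $h$:
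\[
\begin{split}
D(x_1,\dots,x_r,y)={}&\kw{if}\neg(x_r=0)\kw{then}D(\mb a_r,D(\mb a_r,y))\\
&\quad\vdots\\
&\kw{else if}\neg(x_1=0)\kw{then}D(\mb a_1,D(\mb a_1,y))\\
&\kw{else}y+1.
\end{split}
\]
The tests run through $k=r,\dots,1$, and $\mb a_k$ abbreviates the $r$ expressions
\[
x_1,\ \dots,\ x_{k-1},\ x_k-1,\ h(y),\ \dots,\ h(y).
\]
Let $G_k$ be the graph with arcs $\arcd{x_k}{x_k}$ and $\arce{x_l}{x_l}$ for $l<k$.
Let $\D_r$ assign $G_k$ to both calls in $D(\mb a_k,D(\mb a_k,y))$.

\begin{lemma}[$\RCA$]\label{isct}
For every $r>0$ and every interpretation of $h$, $\D_r$ is a safe ISCT description
of $P_r$.
\end{lemma}
\begin{proof}
It is safe because the calls involving $\mb a_k$ are selected only if $x_k>0$.
Since $G_k;G_l=G_{\min(k,l)}$, the closure consists of $G_1,\dots,G_r$, and $G_k$
has the arc $\arcd{x_k}{x_k}$.
\end{proof}

\subsection{From soundness to \texorpdfstring{$\WO(\omega_3)$}{WO(omega3)}}

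Let $n>0$ and $r=n+1$, and let $\prec$ be the lexicographic order on $\N^r$. An
ordinal $\alpha<\omega^{\omega^n}$ is uniquely a sum of monomials
\[
\omega^{\omega^{n-1}z_1+\dots+\omega z_{n-1}+z_n}\cdot z_r\qquad(z_r>0)
\]
with strictly decreasing exponents. Let $X(\alpha)\subseteq\N^r$ be the finite set
of the tuples $\mb z$ of these monomials. The normal form lists $X(\alpha)$ in
$\prec$-decreasing order, and two normal forms are compared at the first monomial
where they differ. Hence, if $\alpha>\beta$, the $\prec$-greatest element of the
symmetric difference $X(\alpha)\sd X(\beta)$ belongs to $X(\alpha)$.

Given a sequence $\omega^{\omega^n}>\alpha_0>\alpha_1>\cdots$, put
$X_i=X(\alpha_i)$. For $i<j$ let
\[
\delta(i,j)=\max\nolimits_\prec(X_i\sd X_j),\qquad\text{so that }
\delta(i,j)\in X_i\setminus X_j.
\]

\begin{lemma}[$\RCA$]\label{delta}
If $i<m<j$, then $\delta(i,j)\succ\min_\prec\{\delta(i,m),\delta(m,j)\}$.
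\end{lemma}
\begin{proof}
The tuples $\delta(i,m)$ and $\delta(m,j)$ are distinct, since only the second is
in $X_m$. The greater of them therefore lies in exactly one of $X_i\sd X_m$ and
$X_m\sd X_j$. So it lies in $X_i\sd X_j$.
\end{proof}

\begin{theorem}[$\RCA$]\label{lower}
Let $n>0$. If $P_{n+1}$ is terminating for every interpretation of $h$, then
$\WO(\omega^{\omega^n})$.
\end{theorem}
\begin{proof}
Suppose that there is an infinite descending sequence as above. Let $h(i)$ be the
largest number occurring in a tuple of $X_i$. For $\mb x\in\N^r$ whose last nonzero
entry is $x_k$, put
\[
\mb x[i]=(x_1,\dots,x_{k-1},x_k-1,h(i),\dots,h(i))\in\N^r.
\]
Then
\begin{equation}\label{gap}
\mb z\in X_i\ \text{ and }\ \mb z\prec\mb x\quad\text{imply}\quad
\mb z\preceq\mb x[i].
\end{equation}
Indeed, $\mb z$ first differs from $\mb x$ at a position $\le k$. Thus
$(z_1,\dots,z_k)$ is lexicographically at most $(x_1,\dots,x_{k-1},x_k-1)$, and the
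remaining entries of $\mb z$ are at most $h(i)$.

\begin{claim}
If $D(\mb x,i)\downarrow j$, then $i<j$ and $\delta(i,j)\succeq\mb x$.
\end{claim}

We use $\Pi^0_1$-induction on the length of the reduction, for all $\mb x,i,j$ at
once. If $\mb x=\mb 0$, then $j=i+1$ and the claim is clear. Otherwise the first step
produces $D(\mb s,D(\mb s,i))$, where $\mb s\downarrow\mb x[i]$. By (R2) there are a
number $m$ and shorter reductions
\[
D(\mb x[i],i)\downarrow m,\qquad D(\mb x[i],m)\downarrow j.
\]
By the induction hypothesis $i<m<j$, and both $\delta(i,m)$ and $\delta(m,j)$ are
$\succeq\mb x[i]$. Lemma~\ref{delta} gives $\delta(i,j)\succ\mb x[i]$. As
$\delta(i,j)\in X_i$, it follows from \eqref{gap} that $\delta(i,j)\succeq\mb x$.
This proves the claim.

Now take $\mb x=(h(0)+1,0,\dots,0)$, which exceeds every element of $X_0$. If
$D(\mb x,0)\downarrow j$, then $\delta(0,j)$ would be an element of $X_0$ that is
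$\succeq\mb x$. So $P_{n+1}$ is not terminating.
\end{proof}

\begin{corollary}[$\RCA$]\label{lowercor}
ISCT soundness implies $\WO(\omega_3)$.
\end{corollary}
\begin{proof}
Every ordinal below $\omega_3$ is below some $\omega^{\omega^n}$. Apply
Lemma~\ref{isct} and Theorem~\ref{lower}.
\end{proof}

\section{Upper bound}

The converse follows from the next theorem, because
$\omega^{\omega^{r+1}}<\omega_3$.

\begin{theorem}[$\RCA$]\label{upper}
Let $P$ be a program with a safe ISCT description $\G$, and suppose that its
identifiers have arity at most $r$. If $\WO(\omega^{\omega^{r+1}})$, then $P$ is
terminating.
\end{theorem}

We fix $P$, $\G$ and $r$ for the rest of the section.

\subsection{Bad sequences}

\begin{definition}
A finite sequence of states $S_0,\dots,S_l$ is
\begin{itemize}
\item a \textbf{chain} if for each $i<l$ there is $G\in\G$ with
$S_i\xrightarrow{G}S_{i+1}$;
\item \textbf{bad} if there are no $i<j$ with $S_i=(f,\mb u)$, $S_j=(f,\mb v)$ and
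$\mb u\le\mb v$ in every coordinate.
\end{itemize}
\end{definition}

Both properties are decidable. The next lemma is our only use of ISCT.

\begin{lemma}[$\RCA$]\label{bad}
Every chain is bad.
\end{lemma}
\begin{proof}
Suppose that $(f,\mb u)$ precedes $(f,\mb v)$ in a chain and $\mb u\le\mb v$.
Composing the graphs between them, we get $G\in\cl(\G)$ with
$(f,\mb u)\xrightarrow{G}(f,\mb v)$. Arcs only bound the target values from above,
so also $(f,\mb u)\xrightarrow{G}(f,\mb u)$. Hence
$(f,\mb u)\xrightarrow{G^k}(f,\mb u)$ for all $k>0$. By the finite pigeonhole
principle $G^p=G^{p+q}$ for some $p,q>0$, and then $G^{pq}$ is idempotent. By ISCT
it has an arc $\arcd{x}{x}$, which gives $u_x>u_x$, a contradiction.
\end{proof}

\begin{lemma}[$\RCA$]\label{rank}
There is a function $\rho$ from finite sequences of states to ordinals below
$\omega^{r+1}$ such that $\rho(\sigma\conc S)<\rho(\sigma)$ whenever $\sigma\conc S$
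is bad.
\end{lemma}
\begin{proof}
A \emph{pattern} is like a state, except that some entries of its tuple may be a
star $*$. It \emph{matches} the states obtained by filling in its stars with numbers.
We define a finite list of patterns $L(\sigma)$ by primitive recursion.
\begin{itemize}
\item $L(\langle\rangle)$ consists of one pattern $(f,*,\dots,*)$ for each
identifier $f$.
\item $L(\sigma\conc(f,\mb u))$ comes from $L(\sigma)$ by replacing each pattern that
matches $(f,\mb u)$ with all of its \emph{refinements}. These are the patterns
obtained by changing one star, say in position $k$, to a number less than $u_k$.
\end{itemize}

We show by $\Pi^0_1$-induction on the length of $\sigma$ that if $\sigma\conc S$ is
bad, then some pattern in $L(\sigma)$ matches $S$. This is clear for
$\sigma=\langle\rangle$. Suppose that $\sigma\conc(f,\mb u)\conc S$ is bad. Then so
is $\sigma\conc S$, and some $\pi$ in $L(\sigma)$ matches $S$. If $\pi$ does not
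match $(f,\mb u)$, it stays in the list. If it does, then $S=(f,\mb v)$ for some
$\mb v$, and $v_k<u_k$ for some $k$ by badness. Since $\pi$ matches both states, it
has a star in position $k$. Changing that star to $v_k$ gives a refinement that
matches $S$.

Let $|\pi|\le r$ be the number of stars in $\pi$, and put
\[
\rho(\sigma)=\bigoplus_{\pi\text{ in }L(\sigma)}\omega^{|\pi|}<\omega^{r+1}.
\]
If $\sigma\conc S$ is bad, at least one pattern is replaced in passing to
$L(\sigma\conc S)$. Refinements have fewer stars, so
$\rho(\sigma\conc S)<\rho(\sigma)$ by (N).
\end{proof}

\subsection{From \texorpdfstring{$\WO(\omega_3)$}{WO(omega3)} to soundness}

\begin{proof}[Proof of Theorem~\ref{upper}]
Suppose that $P$ is not terminating. By primitive recursion we obtain an infinite
reduction sequence $f_0(\mb u_0)=t_0\to t_1\to\cdots$.

\smallskip
\textbf{Construction.} Again by primitive recursion, we label each occurrence of a
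function symbol in $t_n$ with a finite sequence of states, its \emph{history}. The
only occurrence in $t_0$ has the empty history. Suppose that $t_n\to t_{n+1}$
contracts $f(\mb u)$, and that this occurrence of $f$ has history $\sigma$. All other
occurrences in $t_n$ lie outside the redex, and they pass to $t_{n+1}$ with their
histories unchanged. If $f$ is an identifier, the new occurrences, namely those in
$e^f(\mb u)$, get the history $\sigma\conc(f,\mb u)$. If $f$ is an operator, there
are no new occurrences.

Let $\sigma_1,\dots,\sigma_l$ be the histories of all the occurrences in $t_n$, with
repetitions, and put
\[
\alpha_n=\omega^{\rho(\sigma_1)}\oplus\dots\oplus\omega^{\rho(\sigma_l)}
<\omega^{\omega^{r+1}}.
\]

\textbf{Verification.} We first relate histories to chains.

\begin{claim}
Let $g(\mb s)$ be a subterm of $t_n$ whose head $g$ is an identifier with history
$\eta$. If $\mb s\downarrow\mb v$, then $\eta\conc(g,\mb v)$ is a chain.
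\end{claim}

The relation $\downarrow$ is $\Sigma^0_1$ and occurs only as a hypothesis, so the
claim is $\Pi^0_1$ and we may use induction on $n$. For $n=0$, note that a single
state is a chain. Now let $g(\mb s)$ be a subterm of $t_{n+1}$ with
$\mb s\downarrow\mb v$.

Case 1. The occurrence of $g$ is old. Then it heads a subterm $g(\mb s')$ of $t_n$.
By (R1), either $\mb s'=\mb s$, or $\mb s$ comes from $\mb s'$ by one reduction step
in one coordinate. So $\mb s'\downarrow\mb v$, and the induction hypothesis applies.

Case 2. The occurrence of $g$ is new. Then $\eta=\sigma\conc(f,\mb u)$, with
$f(\mb u)$ and $\sigma$ as in the construction. The induction hypothesis for the
subterm $f(\mb u)$ of $t_n$ says that $\eta$ is a chain. The subterm $g(\mb s)$ of
$e^f(\mb u)$ corresponds to a call $\tau$, and
$(f,\mb u)\xrightarrow{\tau}(g,\mb v)$. By safety
$(f,\mb u)\xrightarrow{G_\tau}(g,\mb v)$, so $\eta\conc(g,\mb v)$ is a chain. This
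proves the claim.

Consider now the step $t_n\to t_{n+1}$. If it contracts an operator, it deletes a
summand of $\alpha_n$. If it contracts $f(\mb u)$, where $f$ is an identifier with
history $\sigma$, it replaces a summand $\omega^{\rho(\sigma)}$ by finitely many
copies of $\omega^{\rho(\sigma\conc(f,\mb u))}$. By the claim $\sigma\conc(f,\mb u)$
is a chain, so $\rho(\sigma\conc(f,\mb u))<\rho(\sigma)$ by Lemmas~\ref{bad}
and~\ref{rank}. In both cases $\alpha_{n+1}<\alpha_n$ by (N). This contradicts
$\WO(\omega^{\omega^{r+1}})$.
\end{proof}

\begin{example}
The P\'eter-Ackermann function has the clause $A(x,y)=A(x-1,A(x,y-1))$ for $x,y>0$.
The state $(A,2,3)$ splits the pattern $(A,*,*)$ into five patterns with one star.
The state $(A,2,2)$ then replaces $(A,*,2)$ by $(A,0,2)$ and $(A,1,2)$. So the terms
$A(2,3)$, $A(1,A(2,2))$ and $A(1,A(1,A(2,1)))$ receive the ordinals
\[
\omega^{\omega^2}\;>\;\omega^{\omega\cdot5}\cdot2\;>\;
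\omega^{\omega\cdot5}+\omega^{\omega\cdot4+2}\cdot2.
\]
\end{example}

\section{Conclusion}

Corollary~\ref{lowercor} and Theorem~\ref{upper} together prove Theorem~\ref{main}.
For a program with arities at most $r$, the proof needs only the ordinal
$\omega^{\omega^{r+1}}$. The corresponding bound in \cite{FPSY} has a Ramsey number
in its top exponent.

The results of \cite{FPSY} on the multipath form of soundness follow as they do
there. A description is \emph{MSCT} if every infinite composable sequence of its
graphs carries, from some point on, a path with infinitely many strict arcs.
\emph{MSCT soundness} says that programs with a safe MSCT description are
terminating. We quote two facts, neither of which was used above.
\begin{itemize}
\item $\RCA$ proves that MSCT descriptions are ISCT, and $\RCA+\IS$ proves the
converse \cite[Section 3]{FSY}.
\item $\RCA+\IS$ proves $\WO(\omega_2)$ but not $\WO(\omega_3)$
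\cite[Theorem 2.2 and Remark 2.4]{Simpson15}.
\end{itemize}
By the first fact and Theorem~\ref{main}, $\WO(\omega_3)$ implies MSCT soundness over
$\RCA$, and the two are equivalent over $\RCA+\IS$. By the second fact,
$\WO(\omega_2)$ therefore does not imply MSCT soundness. Finally, for each standard
$r$, $\RCA$ proves that $\D_r$ is MSCT: take the least $k$ such that $G_k$ occurs
infinitely often, and follow $x_k$ from a point after which no $G_l$ with $l<k$
occurs. So by Theorem~\ref{lower}, MSCT soundness implies $\WO(\omega^{\omega^n})$
for each standard $n>0$. Thus, over $\RCA$,
\[
\text{ISCT soundness}\;=\;\WO(\omega_3)\;\ge\;\text{MSCT soundness}\;>\;\WO(\omega_2).
\]
It is asked in \cite{FPSY} whether the middle inequality is strict. Our argument does
not settle that question.

\end{document}
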